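\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\Vo#1{{\rm Vo}(#1)}
\def\nor{\trianglelefteq}
\def\la{\langle}\def\ra{\rangle}

\newtheorem*{thmA}{\bf Theorem A}
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{pro}[lem]{\bf Proposition}
\newtheorem{thm}[lem]{\bf Theorem}
\newtheorem{rem}[lem]{\bf Remark}
\newtheorem{hy}[lem]{\bf Setting}
\numberwithin{equation}{section}

\title{Finite simple groups are determined by their order and the orders of their vanishing elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Vo G$ be the set of the orders of those elements of a finite group $G$ at which some irreducible character takes the value zero. We prove that $G$ is isomorphic to a finite simple group $S$ whenever $|G|=|S|$ and $\Vo G=\Vo S$. This confirms a conjecture of Foroudi Ghasemabadi, Iranmanesh and Mavadatpour, and answers Problem 19.30 of the Kourovka Notebook.
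\end{abstract}

\bigskip
\textbf{2020 MR Subject Classification}\,\, 20C15, 20D06, 20D60.

\section{Introduction}

An element $g$ of a finite group $G$ is called \emph{vanishing} if $\chi(g)=0$ for some $\chi\in\irr G$. We write $\omega(G)$ for the set of all element orders of $G$, and $\Vo G$ for the set of the orders of its vanishing elements.

By a theorem of A.~V. Vasil'ev, M.~A. Grechkoseeva and V.~D. Mazurov~\cite{VGM}, which completed the proof of a conjecture of W.~Shi, a finite simple group $S$ is determined among all finite groups by $|S|$ and $\omega(S)$. In~\cite{GIM}, M.~Foroudi Ghasemabadi, A.~Iranmanesh and F.~Mavadatpour conjectured that $\omega(S)$ can be replaced here by $\Vo S$. The question is recorded as Problem 19.30 in~\cite{Kou}. Its difficulty is that $\Vo G$ says nothing directly about the non-vanishing elements of $G$, which may have orders that do not occur in $S$.

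The conjecture was proved in~\cite{GIA} for the alternating and sporadic groups, the groups $L_2(p)$ with $p$ prime, and the simple groups whose order has at most four prime divisors. Further papers treat particular series of groups of Lie type. For instance, M.~Khatami and A.~Babai~\cite{KB} deal with the Suzuki groups and with $F_4(2^n)$, assuming that one of certain tori has prime order. As far as we know, the problem has remained open for most groups of Lie type. Here we settle it.

\begin{thmA}
Let $S$ be a finite simple group and let $G$ be a finite group. If $|G|=|S|$ and $\Vo G=\Vo S$, then $G\cong S$.
\end{thmA}

Our starting point is the method by which D.~Yang, Y.~Zeng and S.~Dolfi~\cite{YZD} classify the groups with few vanishing elements. On an abelian normal subgroup, an irreducible character is a multiple of an orbit sum of linear characters, so each zero gives a vanishing sum of roots of unity of known length. We use this to exclude normal subgroups of $G$. In particular, if $S$ is of Lie type and has a cyclic Sylow $r$-subgroup, then a vanishing element of order $r$ forces $\oh rG=1$. It follows that \emph{all} elements of $G$ of order divisible by $r$ are vanishing, and so their orders occur in $S$.

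We then let these elements act fixed-point-freely on normal sections of $G$. This technique is familiar from the study of prime graphs~\cite{Wil,VV}, and of their analogue for vanishing elements~\cite{DPSS}. We show that $G$ is almost simple, without identifying its socle. This is enough to give $\omega(G)=\omega(S)$, so that~\cite{VGM} applies.

Section 2 contains general tools. In Section 3 we study almost simple groups and the normal structure of $G$, and Section 4 completes the proof of Theorem~A.

All groups are finite, and we use the classification of the finite simple groups. We follow~\cite{Isa} for characters and~\cite{ATLAS} for simple groups, also writing $L_n^+=L_n$ and $L_n^-=U_n$. For a prime $s$, we denote by $n_s=s^{v_s(n)}$ the $s$-part of an integer $n$.

\section{Preliminaries}

The first lemma is a special case of the main result of~\cite{Bro}; see also~\cite[Theorem A]{INW}. We give the argument by orbit sums, as in~\cite{YZD}.

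\begin{lem}\label{orbit}
Let $A$ be an abelian normal $p$-subgroup of $G$ such that $p$ does not divide $[G:\cent GA]$. Then no element of $A$ is vanishing in $G$.
\end{lem}
\begin{proof}
For $\chi\in\irr G$, the restriction $\chi_A$ is a positive multiple of the sum of a $G$-orbit in $\irr A$. The length of this orbit is prime to $p$. By~\cite{LL}, a sum of $n$ roots of unity of $p$-power order can be zero only if $p$ divides $n$.
\end{proof}

\begin{lem}\label{criteria}
Let $M\nor G$ and $g\in G$. Each of the following implies that $g$ is vanishing.
\begin{description}
\item[(1)] $gM$ is vanishing in $G/M$.
\item[(2)] For some $\theta\in\irr M$, no $G$-conjugate of $\theta$ is fixed by $g$.
\item[(3)] Some $\theta\in\irr M$ has $r$-defect zero, for a prime $r$ dividing $|\la g\ra\cap M|$.
\end{description}
\end{lem}
\begin{proof}
Part (1) is clear. For the other parts, take $\chi\in\irr G$ over $\theta$. In (2), $\chi$ is induced from a subgroup that contains no conjugate of $g$. In (3), the defect groups of the $r$-block of $\chi$ meet $M$ trivially, so none of them contains the $r$-part of $g$. Hence $\chi(g)=0$ (see~\cite[Theorem 9.26 and Corollary 5.9]{Nav}).
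\end{proof}

\begin{thm}[\mbox{\cite[Corollary 2]{GO}}]\label{defect}
A nonabelian simple group $T$ has an irreducible character of $r$-defect zero for every prime $r$, with these possible exceptions: $r\leq 3$ and $T=A_n$ with $n\geq 7$, $n\neq 8$; $r=3$ and $T\in\{Suz,Co_3\}$; $r=2$ and $T\in\{M_{12},M_{22},M_{24},J_2,HS,Suz,Ru,Co_1,Co_3,B\}$.
\end{thm}

\begin{thm}[\cite{VGM}]\label{shi}
If $S$ is simple, $|G|=|S|$ and $\omega(G)=\omega(S)$, then $G\cong S$.
\end{thm}

\begin{thm}[\cite{GIA}]\label{known}
Theorem~A holds if the nonabelian simple group $S$ is alternating, sporadic, or $L_2(p)$ with $p$ prime, or if $|S|$ has at most four prime divisors.
\end{thm}

\begin{lem}[\cite{Bra}]\label{brauer}
Suppose that $G$ has a nontrivial cyclic Sylow $r$-subgroup $R$, and let $X=G/\oh{r'}G$. Then either $X\cong R\rtimes C$, where $C$ is cyclic of order dividing $r-1$ and acts fixed-point-freely on $R$, or $X$ is almost simple and its socle has index prime to $r$.
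\end{lem}

We will use the following facts about a nonabelian simple group $T$ (see~\cite[Proposition 4.9.1 and Theorem 7.1.2]{GLS}). A subgroup of $\Aut(T)$ of order $j>1$ prime to $|T|$ is conjugate to a cyclic group of field automorphisms. In this case $T=Y(u^j)$ is of Lie type, and the fixed points form a group of type $Y(u)$, which has even order.

\begin{lem}\label{coprime}
Let $y$ be an automorphism of prime order $r$ of an $r'$-group $K$, and let $p$ be a prime with $p\not\equiv 1\pmod r$. If $\cent Ky$ is a $p'$-group, then $K$ is $p$-solvable.
\end{lem}
\begin{proof}
Otherwise $K$ has a $y$-invariant section that is the direct product of the $\la y\ra$-conjugates of a nonabelian simple group $T$ of order divisible by $p$. By coprimality, the fixed points of $y$ in this section form a $p'$-group. So there is only one factor, and $y$ induces a field automorphism on $T=Y(u^r)$, with $p\nmid|Y(u)|$. Then $p\nmid u$. As $r\nmid p-1$, the integers $u$ and $u^r$ have the same order modulo $p$. The order formula now shows that $p$ divides $|Y(u)|$, a contradiction.
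\end{proof}

\begin{lem}\label{degree}
Let $X$ be almost simple with socle $T$, and let $g\in X$ have order $k$. Assume that every prime divisor of $k$ is at least $5$ and that the corresponding Sylow subgroups of $X$ are cyclic. If $T$ is a section of $\GL_b(s)$, $s$ a prime, and $T$ is not of Lie type in characteristic $s$, then $k\leq\max\{2b+1,19\}$.
\end{lem}
\begin{proof}
By the theorem of Feit and Tits~\cite{FT}, either $T$ has a nontrivial projective representation of degree at most $b$ in characteristic $s$, or $T$ embeds in $\Sp_{2c}(2)$ with $2^c\leq b$. Since $2c\leq 2^c$, one of the following holds.
\begin{description}
\item[(a)] $T$ has a nontrivial projective representation of degree at most $b$, in a characteristic in which it is not of Lie type.
\item[(b)] $T$ is of Lie type in characteristic $2$, and $T\leq\Sp_{2c}(2)$ with $2^c\leq b$.
\end{description}
Let $j$ be the largest divisor of $k$ prime to $|T|$.

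Suppose that $j=1$, so that $g\in T$ by Lemma~\ref{brauer}. In case (b) we have $k\leq 2^{c+1}$ by~\cite{GMPS}. In case (a) we use the lower bounds for $b$ in~\cite[Section 5.3]{KL}, which for groups of Lie type are those of Landazuri and Seitz. If $T=A_m$ and $k>1$, then $k$ is a prime not exceeding $m$, and $b\geq m-2$ for $m\geq 9$. For the sporadic groups the claim follows by inspection.

Let $T$ be of Lie type over $\mathbb F_u$. The small groups for which the generic Landazuri--Seitz bound fails have $k\leq 19$, and so does ${}^3D_4(2)$. For the other groups, either $T=L_2(k)$ and $b\geq (k-1)/2$, or $g$ is semisimple of odd order. In the latter case we have the following bounds (see~\cite{GMPS} for the element orders).
\[
\begin{array}{l|l|l}
T & k\leq{} & b\geq{}\\ \hline
L_2(u) & (u+1)/(2,u-1) & (u-1)/(2,u-1)\\
L_m(u),\ m\geq 3 & (u^m-1)/(u-1) & u^{m-1}-1\\
U_m(u),\ m\geq 3 & u^{m-1}+1 & (u^m-u)/(u+1)\\
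S_{2m}(u),\ u\text{ odd} & (u^m+1)/2 & (u^m-1)/2
\end{array}
\]
Each row gives $k\leq 2b+1$. The same holds for the remaining types, where $k$ is at most $u^{m+1}/(u-1)$ for a classical group of rank $m$, and at most the order of a maximal torus for an exceptional group.

Suppose now that $j>1$. Then $j\geq 5$ and $T=Y(u^j)$. Let $\ell$ be the rank of the underlying algebraic group. The part of $g$ of order $k/j$ is semisimple and centralizes a field automorphism of order $j$, so $k\leq j(u+1)^\ell$. On the other hand, $b\geq u^{j\ell/2}$. In case (a) this follows from the Landazuri--Seitz bound. In case (b), $|T|$ is divisible by a primitive prime divisor of some number $2^m-1$ with $2^m\geq u^{j\ell}$, which forces $2c\geq m$. Finally, $j(u+1)^\ell\leq\max\{2u^{j\ell/2}+1,19\}$ for $j\geq 5$.
\end{proof}

\section{Auxiliary results}

We first show that in an almost simple group the vanishing elements account for all the element orders. The Tits group is regarded here as a group of Lie type.

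\begin{pro}\label{almost}
Let $G$ be almost simple with socle $T$. Assume that $T$ is of Lie type or that $G\neq T$. Then every member of $\omega(G)$ divides a member of $\Vo G$.
\end{pro}
\begin{proof}
Let $x\in G$ be non-vanishing, and let $\bar x$ be its image in $A=G/T$. By~\cite[Theorem C]{FS}, an element of $G-T$ moves some conjugacy class of $T$, and hence some $\theta\in\irr T$. If that element is central modulo $T$, then it moves all the $G$-conjugates of $\theta$. So Lemma~\ref{criteria}(2) gives
\begin{equation}\label{nocentre}
\la\bar x\ra\cap{\bf Z}(A)=1 .
\end{equation}

Let $T$ be of Lie type. By Theorem~\ref{defect} and Lemma~\ref{criteria}(3), all nontrivial elements of $T$ are vanishing in $G$, and $\la x\ra\cap T=1$. So $o(x)=o(\bar x)$, and it suffices to prove that $o(\bar x)\in\omega(T)$.

If $T$ is of type $D_n$ with $n$ even, then $\Out(T)$ embeds in the direct product of $S_4$ and a cyclic group. Then~(\ref{nocentre}) yields $o(\bar x)\leq 4$, and we are done. Otherwise the group of outer diagonal automorphisms is cyclic, say of order $d$, and the quotient of $\Out(T)$ by it is abelian. Let $A_0$ be its intersection with $A$. Applying Lemma~\ref{criteria}(1) and (2) with a faithful character of $A_0$, we see that $\bar x$ centralizes $A_0$. All conjugates of $\bar x$ lie in $\bar xA_0$, so $\bar x^{\,d}$ is central in $A$. Thus $o(\bar x)$ divides $d$.

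Now $d\in\omega(T)$. For $L_n^\pm(u)$ with $n\geq 3$, take the image of ${\rm diag}(\zeta,\zeta^{-1},1,\ldots,1)$ with $o(\zeta)=d$. In the other cases $d\leq 4$ and the claim is clear.

If $T$ is not of Lie type, then $|A|=2$. By~(\ref{nocentre}), all elements of $G-T$ are vanishing. By Theorem~\ref{defect} and Lemma~\ref{criteria}(3), we may assume that $o(x)=2^a3^b>1$.

Let $G=S_n$. If $a>0$, then $G$ contains an odd permutation of order $o(x)$. If $a=0$ and $n\geq 3^b+2$, it contains one of order $2o(x)$. Otherwise $n=3^b$ or $n=3^b+1$, and a $3^b$-cycle is a zero of the character labelled by $(n-2,2)$ or $(n-1,1)$, respectively.

For sporadic $T$, Theorem~\ref{defect} leaves only the groups $M_{12}.2$, $M_{22}.2$, $J_2.2$, $HS.2$ and $Suz.2$. For these the claim can be read from~\cite{ATLAS}.
\end{proof}

The rest of this section takes place in the following situation.

\begin{hy}\label{hyp}
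The group $S$ is simple of Lie type over $\mathbb F_q$, where $q=p^f$ and $p$ is prime. Its order has at least five prime divisors, and $S\not\cong L_2(p)$. We write $|S|_p=p^\nu$. The group $G$ satisfies $|G|=|S|$ and $\Vo G=\Vo S$.
\end{hy}

By Theorem~\ref{defect}, we then have $\Vo G=\omega(S)-\{1\}$. In particular, $\omega(S)\subseteq\omega(G)$. We call a prime divisor $r$ of $|S|$ \emph{cyclic} if the Sylow $r$-subgroups of $S$ are cyclic. Two distinct primes are \emph{adjacent} if their product lies in $\omega(S)$.

\begin{lem}\label{transfer}
Let $r$ be a cyclic prime. Then $G$ has cyclic Sylow $r$-subgroups, and every element of $G$ of order divisible by $r$ is vanishing. In particular, if $s\neq r$ is a prime and $rs\in\omega(G)$, then $r$ and $s$ are adjacent.
\end{lem}
\begin{proof}
As $|G|_r\in\omega(S)\subseteq\omega(G)$, a Sylow $r$-subgroup of $G$ is cyclic. Let $\Omega$ be its subgroup of order $r$. If $\Omega\nor G$, then $\Omega$ contains all the elements of order $r$, and none of them is vanishing by Lemma~\ref{orbit}. Since $r\in\Vo G$, we conclude that $\Omega$ is not normal.

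Let $N=\oh{r'}G$, and let $g\in G$ have order divisible by $r$. In the first case of Lemma~\ref{brauer} we have $\Omega N\nor G$, so $\Omega$ acts nontrivially on $N$. By coprimality, it moves some $\theta\in\irr N$. Then $\Omega N$ moves every conjugate of $\theta$. Since $\Omega N\leq\la g\ra N$, Lemma~\ref{criteria}(2) applies.

In the second case, the socle of $G/N$ contains the $r$-part of $gN$. It has a character of $r$-defect zero, because the exceptions in Theorem~\ref{defect} have noncyclic Sylow $r$-subgroups. So $g$ is vanishing by Lemma~\ref{criteria}(3) and (1).
\end{proof}

Let $N\nor G$, let $s$ be a prime divisor of $|N|$, and let $Q$ be a Sylow $s$-subgroup of $N$. Put $H=\norm GQ$, so that $G=NH$. We say that $s$ is \emph{faithful for $N$} if $\cent H{Q/\Phi(Q)}\leq N$. In this case $G/N$ is a section of $\GL_b(s)$, where $b=v_s(|N|)$.

\begin{lem}\label{frattini}
With this notation, the following hold.
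\begin{description}
\item[(1)] If $r$ is a cyclic prime that does not divide $|N|$ and is not adjacent to $s$, then $H$ has elements of order $r$, and they act fixed-point-freely on $Q$. So every $H$-invariant section of $Q$ has order congruent to $1$ modulo $r$.
\item[(2)] Suppose that $G/N$ is almost simple with socle $T$. If $s$ is cyclic, then it is not faithful for $N$. If $s$ is not faithful for $N$, then $sw\in\omega(G)$ for every prime $w\neq s$ dividing $|T|$.
\end{description}
\end{lem}
\begin{proof}
Part (1) follows from Lemma~\ref{transfer} and coprime action. The first claim in (2) is clear. If $s$ is not faithful, then the image of $\cent H{Q/\Phi(Q)}$ in $G/N$ is a nontrivial normal subgroup, so it contains $T$. Since $\cent H{Q/\Phi(Q)}/\cent HQ$ is an $s$-group, the image of $\cent HQ$ also contains $T$, and the claim follows.
\end{proof}

The next lemma is in the spirit of Burnside's second $p^aq^b$-theorem.

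\begin{lem}\label{sylow}
Let $s\neq p$ be a noncyclic prime divisor of $|S|$. Then a group of order $p^\nu$ cannot act faithfully on an $s$-group of order at most $|S|_s$.
\end{lem}
\begin{proof}
Put $b=v_s(|S|)$. We must show that $|\GL_b(s)|_p<p^\nu$. If $p$ is odd and $e$ is the order of $s$ modulo $p$, then $|\GL_b(s)|_p\leq(\sqrt3\,(s^e-1))^{b/e}$. If $p=2$, then $|\GL_b(s)|_2$ is less than $(2(s-1))^b$ or $(8(s+1))^{b/2}$, according as $s\equiv 1$ or $3\pmod 4$. So $|\GL_b(s)|_p<s^{4b/3}$ unless $(p,s)=(2,3)$, and then $|\GL_b(3)|_2<2^{5b/2}$. It therefore suffices to check that
\begin{equation}\label{need}
|S|_s\leq p^{3\nu/4},\qquad\text{and}\qquad v_3(|S|)\leq 2\nu/5\quad\text{if }(p,s)=(2,3).
\end{equation}

The Suzuki groups have no noncyclic prime other than $p$. For ${}^2G_2(q)$ we have $|S|_s=8$. For the other types, let $\ell$ be the rank and $W$ the Weyl group of the underlying algebraic group. A Sylow $s$-subgroup normalizes a maximal torus~\cite[II.5.19]{SS}; for ${}^2F_4(q)$ we apply this in $F_4(q)$. Hence
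\begin{equation}\label{torus}
|S|_s\leq(q+1)^\ell\,|W|_s,\qquad v_3(|S|)\leq\ell\,v_3(q^2-1)+v_3(|W|)\quad\text{if }p=2 .
\end{equation}
For the groups in Setting~\ref{hyp}, these estimates give~(\ref{need}), except possibly for $L_2(q)$, $L_3^\pm(q)$ and
\[
L_4^\pm(5),\quad L_5(2),\quad L_6^\pm(2),\quad O_8^-(2).
\]
For the last six groups, (\ref{need}) is immediate from their orders.

For $L_2(q)$ we have $s=2$, $f\geq 2$ and $q\neq 9$. Here $|S|_2\leq(p+1)f_2\leq q^{3/4}$, except that for $q=25$ we use $|S|_2=8$. For $L_3^\pm(q)$ the second inequality follows from~(\ref{torus}), since $f\geq 4$ when $p=2$. Also $|S|_s\leq 2(q+1)^2$, which is at most $q^{9/4}$ for $q\geq 23$. The remaining values $q\in\{9,11,13,16,17,19\}$ are checked from the orders.
\end{proof}

\subsection{An almost simple quotient}

We now choose some cyclic primes. Let $r_e$ be a prime modulo which $p$ has multiplicative order $ef$. By Zsigmondy's theorem, $r_e$ exists for all the values of $e$ needed below, with two exceptions. If $q=4$, we put $r_3=7$. If $S=O_8^-(2)$, we use $7$ in place of $r_6$; an element of order $7$ has a centralizer of order $21$.

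We divide the groups $S$ into four kinds. The \emph{fourth kind} consists of $L_6(2)$, $L_7(2)$ and $S_8(2)$, which are excluded from the other kinds. The \emph{third kind} consists of the groups $B_n(q)$ and $C_n(q)$ with $n\geq 4$ even.

The last two rows of the following table make up the \emph{second kind}, and the other rows the \emph{first kind}. The last column gives the order of the centralizer in $S$ of an element of order $r_e$. This centralizer is a maximal torus (compare~\cite{VV}). We write $\Phi_i$ for the $i$th cyclotomic polynomial evaluated at $q$, and $d$ for the order of the group of outer diagonal automorphisms. We put $e_+(j)=j$, and $e_-(j)=2j$, $j/2$ or $j$ according as $j$ is odd, $j\equiv 2$ or $j\equiv 0\pmod 4$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|l}
S & \nu/f & e & \text{centralizer orders}\\ \hline
L_2(q),\ q\not\equiv 3\ (4) & 1 & 2 & \Phi_2/d\\
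L_2(q),\ q\equiv 3\ (4) & 1 & 2,\ 1 & \Phi_2/2,\ \ \Phi_1/2\\
L_3^\epsilon(q) & 3 & e_\epsilon(3) & (q^2+\epsilon q+1)/d\\
L_n^\epsilon(q),\ n\geq 4 & \binom n2 & e_\epsilon(n),\ e_\epsilon(n-1) & \frac{q^n-\epsilon^n}{d(q-\epsilon)},\ \ \frac{q^{n-1}-\epsilon^{n-1}}{d}\\
S_4(q) & 4 & 4 & \Phi_4/d\\
D_n(q),\ n\geq 5\text{ odd} & n(n-1) & n,\ 2n-2 & \frac{q^n-1}{d},\ \ \frac{(q^{n-1}+1)(q+1)}{d}\\
{}^2D_n(q),\ n\geq 4 & n(n-1) & 2n,\ 2n-2 & \frac{q^n+1}{d},\ \ \frac{(q^{n-1}+1)(q-1)}{d}\\
G_2(q) & 6 & 6,\ 3 & \Phi_6,\ \ \Phi_3\\
{}^3D_4(q) & 12 & 12 & \Phi_{12}\\
F_4(q) & 24 & 12,\ 8 & \Phi_{12},\ \ \Phi_8\\
E_6^\epsilon(q) & 36 & e_\epsilon(9),\ 8 & (q^6+\epsilon q^3+1)/d,\ \ \Phi_1\Phi_2\Phi_8/d\\
E_7(q) & 63 & 14,\ 9 & \Phi_2\Phi_{14}/d,\ \ \Phi_1\Phi_9/d\\
E_8(q) & 120 & 30,\ 24 & \Phi_{30},\ \ \Phi_{24}\\
{}^2B_2,\ {}^2G_2,\ {}^2F_4 & 2;\ 3;\ 12 & 4;\ 6;\ 12 & \text{a divisor of }\Phi_e\\ \hline
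B_n(q),C_n(q),\ n\geq 3\text{ odd} & n^2 & 2n,\ n & \frac{q^n+1}{d},\ \ \frac{q^n-1}{d}\\
D_n(q),\ n\geq 4\text{ even} & n(n-1) & 2n-2,\ n-1 & \frac{(q^{n-1}+1)(q+1)}{d},\ \ \frac{(q^{n-1}-1)(q-1)}{d}
\end{array}
\]

\begin{rem}\label{primes}
\normalfont Let $S$ be of the first or second kind. Denote the primes given by the table by $r\geq t$, with $r=t$ when there is only one. They have the following properties.
\begin{description}
\item[(1)] The primes $r$ and $t$ are cyclic, are not adjacent to $p$, and do not divide $p-1$.
\item[(2)] If $r\neq t$, the two centralizer orders are coprime. So $r$ and $t$ are not adjacent, and no prime is adjacent to both. If $r=t$, the centralizer is a cyclic Hall subgroup, and every prime adjacent to $r$ is cyclic and not adjacent to $p$.
\item[(3)] If $S$ is of the first kind, the least common multiple of the orders of $p$ modulo $r$ and modulo $t$ is at least $\nu$.
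\end{description}
\end{rem}

\begin{pro}\label{quotient}
There exists $N\nor G$ such that $X=G/N$ is almost simple and every prime divisor of $|N|$ is faithful for $N$. If $S$ is of the first kind, then $N$ can be chosen to be a $p'$-group.
\end{pro}
\begin{proof}
Whenever $X$ is known to be almost simple, we denote its socle by $T$.

Let $S$ be of the first or second kind, take $r\geq t$ as in Remark~\ref{primes}, and put $N=\oh{r'}G$. Then $t$ does not divide $|N|$, since otherwise Lemma~\ref{frattini}(1) would give $t\equiv 1\pmod r$. Let $Q$ be a Sylow $p$-subgroup of $N$ and let $H=\norm GQ$.

\smallskip
\emph{Step 1. If $S$ is of the first kind, then $Q=1$.}

Suppose that $Q\neq 1$. By Lemma~\ref{frattini}(1) and Remark~\ref{primes}(3), every $H$-chief factor of $Q$ has order at least $p^\nu$. So $Q$ is a Sylow $p$-subgroup of $G$ and a minimal normal subgroup of $H$. In particular, $Q$ is elementary abelian, and it is not cyclic. By Lemma~\ref{coprime}, $N$ is $p$-solvable, and hence so is $G$. Put $L=\oh{p'}G$. The minimality of $Q$ gives $LQ\nor G$.

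If $Q$ centralizes $L$, then $Q$ is an abelian normal Sylow subgroup of $G$. Lemma~\ref{orbit} then contradicts $p\in\Vo G$. So for some prime $s$, there is a $Q$-invariant Sylow $s$-subgroup $U$ of $L$ that is not centralized by $Q$. All $Q$-invariant Sylow $s$-subgroups of $L$ are conjugate under $\cent LQ$, so $\cent QU$ is normal in $H$. Thus $Q$ acts faithfully on $U$. Then $U$ is not cyclic, and we contradict Lemma~\ref{sylow}.

\smallskip
\emph{Step 2. The proposition holds if $Q=1$.}

In the first case of Lemma~\ref{brauer}, $X$ is a Frobenius group whose complement contains an element of order $p^\nu$. This element is vanishing by Lemma~\ref{criteria}(2), and it lifts to an element of $G$ of the same order. Then $S$ has cyclic Sylow $p$-subgroups, so $S\cong L_2(p)$, which is excluded. Hence $X$ is almost simple and $r$ divides $|T|$.

If $p\nmid|T|$, then $T=Y(u^{p^\nu})$ and $2^{p^\nu}\leq|T|\leq|S|<p^{3\nu}$. This is impossible, as $p^\nu\geq 10$. So $p$ divides $|T|$. Lemma~\ref{coprime}, applied to the preimage of $T$ in $G$ and an element of order $t$, now shows that $t$ divides $|T|$.

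Suppose that a prime divisor $s$ of $|N|$ is not faithful. Then $sr$, $st$ and $sp$ lie in $\omega(G)$ by Lemma~\ref{frattini}(2). This contradicts Remark~\ref{primes}(2) and Lemma~\ref{transfer}.

\smallskip
\emph{Step 3. The proposition holds if $Q\neq 1$.}

By Step 1, $S$ is of the second kind, so $r\neq t$. Let $K/N$ be the socle of $X$, and suppose that $t\nmid|K|$. The Frattini argument for $H\cap K\nor H$ gives an element $y\in H$ of order $t$ that normalizes a subgroup $\Omega\leq H$ of order $r$. As $r$ and $t$ are not adjacent, $\Omega\la y\ra$ is a Frobenius group. Its kernel acts fixed-point-freely on $Q$, so $\cent Qy\neq 1$ by~\cite[Theorem 15.16]{Isa}. Then $t$ is adjacent to $p$, a contradiction.

So $t$ divides $|K/N|$. By Lemma~\ref{brauer}, $X$ is almost simple and $rt$ divides $|T|$. No prime is adjacent to both $r$ and $t$, so Lemma~\ref{frattini}(2) gives the conclusion.

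\smallskip
\emph{Step 4. Groups of the third kind.}

The primes $r=r_{2n}$, $t_1=r_{2n-2}$ and $t_2=r_{n-1}$ are cyclic. The primes adjacent to them divide
\[
(q^n+1)/d,\qquad q(q^2-1)(q^{n-1}+1),\qquad q(q^2-1)(q^{n-1}-1),
\]
respectively. As $n$ is even, the first number is coprime to the other two. So $r,t_1,t_2$ are pairwise nonadjacent, $r$ is adjacent neither to $2$ nor to $p$, and no prime is adjacent to both $r$ and some $t_i$.

Suppose that $G$ is $w$-solvable for each $w\in\{r,t_1,t_2\}$. Then it has a Hall $\{r,t_1,t_2\}$-subgroup. This subgroup has cyclic Sylow subgroups, so it is metacyclic, and two of the three primes are adjacent. This is a contradiction.

Hence, for one of these primes $w$, the quotient $X$ of $G$ by $N=\oh{w'}G$ is almost simple and $w$ divides $|T|$. By Lemma~\ref{frattini}(2), the other two primes do not divide $|N|$. A field automorphism of order prime to $|T|$ centralizes an involution, so $r$ divides $|T|$. If neither $t_1$ nor $t_2$ divided $|T|$, then $X$ would contain a field automorphism of order $t_1t_2$. So $rt_i$ divides $|T|$ for some $i$, and we conclude as in Step 3.

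\smallskip
\emph{Step 5. Groups of the fourth kind.}

For $S=L_6(2)$, $L_7(2)$, $S_8(2)$, take $(r,s)=(31,7)$, $(127,5)$, $(17,7)$, respectively. The prime $r$ is cyclic and is adjacent to no prime. Put $N=\oh{r'}G$. No nontrivial power of $s$ dividing $|S|$ is congruent to $1$ modulo $r$, so $s\nmid|N|$ by Lemma~\ref{frattini}(1). Since $s\nmid r-1$, Lemma~\ref{brauer} shows that $X$ is almost simple and that $r$ divides $|T|$. Now apply Lemma~\ref{frattini}(2).
\end{proof}

\subsection{The symplectic and orthogonal cases}

We next show that $N$ is a $p'$-group also for the last three kinds. Nine groups need separate treatment, and we call them \emph{small}:
\[
O_7(3),\ S_6(3),\ O_8^+(3),\ S_6(4),\ O_8^+(4),\ S_8(2),\ S_{10}(2),\ S_{12}(2),\ O_{12}^+(2).
\]

\begin{lem}\label{bigk}
Let $S$ be of the second, third or fourth kind, and not small. Let $b$ be the largest exponent in the prime factorization of $|S|/2$. Then $S$ has an element of order $k>\max\{2b+1,19\}$ such that all prime divisors of $k$ are cyclic and at least $5$.
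\end{lem}
\begin{proof}
For $L_6(2)$ and $L_7(2)$ we have $b=14$ and $b=20$, and we take $k=31$ and $k=127$. The other groups have type $B_n$, $C_n$ or $D_n$. By~(\ref{torus}),
\[
b\leq\max\{n^2f,\ n\log_2(q+1)+2n\}.
\]

For types $B_3$, $C_3$ and $D_4$ we have $q\geq 5$. Let $k$ be the largest of the numbers $q^2\pm q+1$ that is prime to $3$. For $q=5,7,8,9$ this gives $k=31,43,73,91$, while the order formula gives $2b+1\leq 25,31,71,49$. For $q\geq 11$ the general bound on $b$ suffices.

For types $B_4$ and $C_4$ we have $q\geq 3$, and we take $k=(q^4+1)/d$.

For $n\geq 5$, let $j$ be the largest prime not exceeding $n$. Then $j>n/2$, and we take
\[
k=\frac{q^j-1}{(q-1)\,(j,q-1)} .
\]
This works if $q\geq 3$ or $n\geq 11$, and also for $C_7(2)$ and $D_8(2)$. For the remaining groups $C_8(2)$, $C_9(2)$, $C_{10}(2)$ and $D_{10}(2)$, take $k=257$.
\end{proof}

\begin{pro}\label{pprime}
Let $S$ be of the second, third or fourth kind, and let $N$ be the subgroup constructed in Proposition~\ref{quotient}. Then $p$ does not divide $|N|$.
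\end{pro}
\begin{proof}
Suppose that $p$ divides $|N|$, and let $T$ be the socle of $X=G/N$. By Lemma~\ref{frattini}(2), no cyclic prime divides $|N|$. We first claim that $N$ is a $p$-group and that $T$ is of Lie type in characteristic $p$.

Assume that $S$ is not small, and take $b$ and $k$ as in Lemma~\ref{bigk}. Then $G$, and hence $X$, has an element of order $k$. As $|N|$ divides $|S|/2$, the group $T$ is a section of $\GL_b(s)$ for each prime divisor $s$ of $|N|$. By Lemma~\ref{degree}, $T$ is of Lie type in each of these characteristics. The simple groups with two characteristics are $A_5$, $A_6$, $L_2(7)$, $L_2(8)$, $U_3(3)$ and $U_4(2)$, and they have no automorphism of order greater than $19$. The claim follows in this case.

Assume that $S$ is small. Let $w=17$, $13$ or $7$ according as $q=2$, $3$ or $4$. This is a cyclic prime, so it divides $|X|$. For each noncyclic prime $s\neq p$, the order of $s$ modulo $w$ is greater than $v_s(|S|/2)$:
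\[
\begin{array}{c|c|c|c}
q & s & \text{order of $s$ modulo $w$} & v_s(|S|/2)\leq{}\\ \hline
2 & 3,\ 5,\ 7 & 16,\ 16,\ 16 & 8,\ 3,\ 2\\
3 & 2,\ 5 & 12,\ 4 & 11,\ 2\\
4 & 3,\ 5,\ 17 & 6,\ 6,\ 6 & 5,\ 4,\ 2
\end{array}
\]
So $s$ cannot be faithful for $N$, and $N$ is a $p$-group. Thus $|T|$ divides $|S|$, and $|S|_{p'}$ divides $|\Aut(T)|$.

The simple groups with no prime divisor greater than $31$ are listed in~\cite[Table 1]{Zav}. From this list, the only such $T$ that is not of Lie type in characteristic $p$ is $G_2(4)$, for $S=O_8^+(3)$. In that case $X=G_2(4)$ and $|N|=3^9$. But $3^9\not\equiv 1\pmod 7$, contrary to Lemma~\ref{frattini}(1). This proves the claim.

\smallskip
We finish by comparing orders. Let $m=2nf$ for types $B_n$ and $C_n$, let $m=(2n-2)f$ for type $D_n$, and let $m=n$ for $L_n(2)$. Then $m\geq 6$, and $p$ has order at most $m$ modulo every other prime divisor of $|S|$. Some cyclic prime that is not adjacent to $p$ gives order exactly $m$, except that for $L_6(2)$ it gives order $5$. So Lemma~\ref{frattini}(1) yields
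\[
|N|\geq p^m/2 .
\]

Let $T$ be defined over $\mathbb F_u$, and let $\ell$ be the rank of its algebraic group. Let $h$ be the largest index of a cyclotomic factor in its order formula. Since $|T|$ divides $|S|$, Zsigmondy's theorem gives $u^h\leq p^m$.

The group of inner-diagonal automorphisms of $T$ has $p'$-part less than $u^\ell|T|_p$. Its index in $\Aut(T)$ is at most $2\log_pu\leq u$, and $h\geq\ell+1$. The only exceptions are the types $D_4$ and ${}^3D_4$, where the index is at most $6\log_pu\leq 2u^2$ and $h\geq\ell+2$. Therefore
\[
|S|_{p'}=|X|_{p'}\leq 2u^h\,|T|_p\leq 2p^m\,\frac{p^\nu}{|N|}\leq 4p^\nu .
\]
However, for types $B_n$, $C_n$ and $D_n$ the order formula gives $|S|_{p'}/p^\nu>q^n/(2d)>4$. For $L_6(2)$ and $L_7(2)$ this ratio is greater than $18$. This contradiction completes the proof.
\end{proof}

\section{Proof of the main theorem}

We can now put the pieces together. For convenience, we repeat the statement of Theorem~A.

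\begin{thm}
Let $S$ be a finite simple group and let $G$ be a finite group. If $|G|=|S|$ and $\Vo G=\Vo S$, then $G\cong S$.
\end{thm}
\begin{proof}
This is clear if $S$ has prime order. By Theorem~\ref{known}, we may therefore assume Setting~\ref{hyp}. Propositions~\ref{quotient} and~\ref{pprime} provide a normal $p'$-subgroup $N$ of $G$ such that $G/N$ is almost simple and every prime divisor of $|N|$ is faithful for $N$.

Suppose that $N\neq 1$, and let $Q$ be a nontrivial Sylow $s$-subgroup of $N$. By Lemma~\ref{frattini}(2), the prime $s$ is not cyclic. Since $G=N\norm GQ$, the normalizer $\norm GQ$ contains a Sylow $p$-subgroup $P$ of $G$. As $s$ is faithful for $N$ and $P\cap N=1$, the group $P$ acts faithfully on $Q$. This contradicts Lemma~\ref{sylow}. Hence $N=1$, and $G$ is almost simple.

If $G$ is an alternating or sporadic simple group, we apply Theorem~\ref{known} with the roles of $G$ and $S$ exchanged. Otherwise, by Proposition~\ref{almost}, every element order of $G$ divides a member of $\Vo G\subseteq\omega(S)$. So $\omega(G)\subseteq\omega(S)$. The reverse inclusion holds in Setting~\ref{hyp}, and Theorem~\ref{shi} gives $G\cong S$.
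\end{proof}

\end{document}
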